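\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,fullpage,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\w}[1]{\boldsymbol{#1}}

\title{Shift orbits in the blocks of Ariki--Koike algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shift automorphism of an Ariki--Koike algebra permutes its multipartitions, its simple modules and its blocks. Rostam found the smallest orbit cardinality among the multipartitions of a block, and Wada found the largest. We determine all the orbit cardinalities and their multiplicities. We do so for simple modules as well as for multipartitions, and for arbitrary invertible parameters with $q\neq1$. In particular, a non-zero block fixed by the shift of order $p$ contains a fixed simple module if and only if $q^p\neq1$. The proof combines a folding of the parameters with the action of a Heisenberg algebra. We also show that the Hecke algebras of the complex reflection groups $G(r,p,n)$ are not cellular in general.
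\end{abstract}

\section{Introduction}

In positive characteristic, two Specht modules of a symmetric group lie in the same block exactly when their Young diagrams have the same multiset of residues. This form of the Nakayama conjecture extends to the Hecke algebras of the groups $G(r,1,n)$. Let $F$ be a field, let $q\in F\setminus\{0,1\}$ have order $e\in\{2,3,\dots,\infty\}$, and let $u=(u_k)_{k\in\Z/r\Z}$ be a family in $F^\times$. The \emph{Ariki--Koike algebra} $\cH_n$ of~\cite{AK} is generated by $S,T_1,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and to
\[
\prod_k(S-u_k)=0,\qquad (T_a+1)(T_a-q)=0 .
\]
Lyle and Mathas~\cite{LM} showed that its blocks $\cH_\alpha$ are indexed by the residue multisets $\alpha$ of the $r$-partitions of $n$. Two finite sets are attached to a block: the set $\cP_\alpha$ of $r$-partitions with residue multiset $\alpha$, and the set $\cD_\alpha$ of isomorphism classes of simple $\cH_\alpha$-modules. Throughout, $\cX_\alpha$ stands for either of them.

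Now suppose that $r=dp$, that $\zeta\in F^\times$ has order $p$, and that $u_{k+d}=\zeta u_k$ for all $k$. The \emph{shift} $\sigma$ is the automorphism of $\cH_n$ that multiplies $S$ by $\zeta$ and fixes every $T_a$. Its fixed points form the Hecke algebra $\cH_{p,n}$ of $G(r,p,n)$; see~\cite{Ar95,Ro2}. The group $G=\langle\zeta\rangle$ acts on $r$-partitions by rotating their components, on simple modules by twisting with $\sigma$, and on blocks. We write $[x]$ for the orbit of $x$ and $G_x$ for its stabiliser. By Clifford theory, these stabilisers govern restriction to $\cH_{p,n}$.

The two extreme orbit cardinalities in $\cP_\alpha$ are known. The main theorem of Rostam~\cite{Ro1} assumes that $\zeta$ and the $u_k$ are powers of $q$, and states that
\begin{equation}\label{eq:rostam}
\min\{\#[\bl]:\bl\in\cP_\alpha\}=\#[\alpha].
\end{equation}
Thus a block fixed by the shift contains a fixed, or \emph{stuttering}, $r$-partition. Wada~\cite{Wa} showed that the maximum is $p$ whenever $\#\cP_\alpha\geq2$. These results do not give the intermediate cardinalities or the number of orbits of each cardinality. Nor do they apply to $\cD_\alpha$, since twisting a simple module does not in general rotate its Kleshchev label. In Rostam's setting the full list of cardinalities is the following.

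\begin{theorem}\label{th:connected}
Assume that $\zeta$ is a power of $q$, and let $\alpha$ be a block with $\#\cX_\alpha\geq2$. Then
\[
\{\#[x]:x\in\cX_\alpha\}=\{t\geq1:\ \#[\alpha]\text{ divides }t\text{ and }t\text{ divides }p\},
\]
except that the value $t=1$ does not occur when $\cX_\alpha=\cD_\alpha$ and $e=p$.
\end{theorem}

If $\#\cX_\alpha=1$, the only cardinality is of course $\#[\alpha]$. Our main theorem needs no relation between $\zeta$, $q$ and $u$, and it also counts the orbits. Let $H$ be a subgroup of $G_\alpha$ of order $m$. Raising all parameters and residues to the $m$th power gives a residue multiset $\bar\alpha$ for $(r/m)$-partitions of $n/m$ (see \S\ref{ss:folding}). When $q^m=1$ and $\bar\alpha\neq0$, we set $\cD_{\bar\alpha}=\emptyset$.

\begin{theorem}\label{th:main}
Let $\alpha\neq0$ be a block and let $H\subseteq G_\alpha$ be a subgroup of order $m$.
\begin{enumerate}[$(i)$]
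\item The set $\cX_\alpha^H$ of fixed points is isomorphic to $\cX_{\bar\alpha}$ as a $G_\alpha/H$-set.
\item The set $\cP_\alpha^H$ is never empty. The set $\cD_\alpha^H$ is empty if and only if $q\in H$.
\item The group $H$ is the stabiliser of an element of $\cX_\alpha$ if and only if either $\#\cX_\alpha^H\geq2$, or $\#\cX_\alpha^H=1$ and $H=G_\alpha$.
\item Assume that $\#\cX_\alpha\geq2$ and $\cX_\alpha^H\neq\emptyset$. If $G_\alpha\subseteq\langle q\rangle$ or if $q^{2m}\neq1$, then $H$ is the stabiliser of an element of $\cX_\alpha$.
\end{enumerate}
\end{theorem}

Equation~\eqref{eq:rostam} is the first sentence of $(ii)$ for $H=G_\alpha$, and Wada's result is $(iii)$ for $\cP_\alpha$ and $H=\{1\}$. We use neither in the proof. The last hypothesis in $(iv)$ cannot be dropped (Example~\ref{ex:exception}). We list all the cases in which $\#\cX_\alpha^H=1$ in \S\ref{ss:singletons}, so the criterion $(iii)$ is explicit for all parameters.

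Folding is not a new idea here. Hu~\cite{Hu} computed the total number of simple $\cH_n$-modules fixed by a power of $\sigma$, using the orbit Lie algebras of Fuchs, Schellekens and Schweigert~\cite{FSS} and work of Naito and Sagaki~\cite{NS}. For $\cD_\alpha$, part $(i)$ is the block-by-block form of that computation. The substance of Theorem~\ref{th:main} lies in the existence statements $(ii)$--$(iv)$. To prove them we replace the abaci and integer optimisation of~\cite{Ro1} by linear algebra: a set acted on by a cyclic group is determined by its permutation module, and the modules of $\cP_\alpha$ and $\cD_\alpha$ are weight spaces for a Kac--Moody algebra. A different approach to the set of blocks, with an application to a shift on partitions, is in~\cite{Ro3}.

Rostam applied~\eqref{eq:rostam} to the question of whether $\cH_{p,n}$ is cellular in the sense of Graham and Lehrer~\cite{GL}. Geck~\cite{Ge} proved cellularity for the Hecke algebras of finite Coxeter groups. For $\cH_{p,n}$, cellularity is proved in~\cite{Ro1} when $\gcd(p,n)=1$, and certain natural bases are shown there not to be ``adapted cellular''. Hu, Mathas and Rostam~\cite{HMR} then proved that $\cH_{p,n}$ is skew cellular, and cellular when $p=2$. Theorem~\ref{th:main} shows that most shift-stable blocks admit no cell datum with the usual anti-involution (Proposition~\ref{pr:star}). By studying one stuttering simple module more closely, we can exclude every anti-involution.

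\begin{theorem}\label{th:cell}
Assume that $\gcd(p,n)\geq3$ and that $n$ does not divide $p$. If $q$ has order $n$ and $u_0,\dots,u_{d-1}$ are powers of $q$, then $\cH_{p,n}$ is not a cellular algebra.
\end{theorem}

The smallest example is the Hecke algebra of $G(3,3,6)$ at a primitive sixth root of unity.

Section~\ref{s:comb} sets up the combinatorics and derives Theorem~\ref{th:connected} from Theorem~\ref{th:main}. Section~\ref{s:tools} collects the facts we need on permutation modules and weight spaces. Theorem~\ref{th:main} is proved in Section~\ref{s:proof}. Section~\ref{s:appl} contains the applications to $\cH_{p,n}$, including Theorem~\ref{th:cell}.

\section{Combinatorics}\label{s:comb}

Folding may replace $q$ by $1$, so we allow $q=1$ in the definitions of this section.

\subsection{Multipartitions and residues}

An $r$-partition is a family $\bl=(\lambda^{(k)})_{k\in\Z/r\Z}$ of partitions. The node in row $a$ and column $b$ of $\lambda^{(k)}$ has \emph{residue} $u_kq^{b-a}$. Let
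\[
I=\{u_kq^c:k\in\Z/r\Z,\ c\in\Z\},\qquad \Lambda_i=\#\{k:u_k=i\}\quad(i\in I).
\]
Let $Q^+$ be the set of finite sums $\alpha=\sum_{i\in I}n^i(\alpha)\alpha_i$ with non-negative integer coefficients. We regard the residue multiset of an $r$-partition as an element of $Q^+$, and we call $\alpha$ a \emph{block} if $\cP_\alpha\neq\emptyset$. Put
\[
h_i(\alpha)=\Lambda_i-2n^i(\alpha)+n^{qi}(\alpha)+n^{i/q}(\alpha).
\]
We call $\alpha$ \emph{dominant} if $h_i(\alpha)\geq0$ for all $i$.

For $q\neq1$ we make $I$ a graph by joining $i$ to $qi$. For $q=1$ it has no edges. The \emph{components} of $\alpha$ are the connected components of its support $\{i:n^i(\alpha)>0\}$. A component is called a \emph{cycle} if $q\neq1$ and it is a whole coset $i\langle q\rangle$. Otherwise it has the form $\{i,qi,\dots,q^{l-1}i\}$ and is called a \emph{path}. We write $\alpha_C$ for the part of $\alpha$ supported on a component $C$.

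\subsection{Shifts}

The group $G$ acts on $I$ by multiplication. This action is free, and it preserves the graph and $\Lambda$. We let $G$ act on $Q^+$ by $g\alpha_i=\alpha_{gi}$ and on $r$-partitions by $(\zeta\bl)^{(k+d)}=\lambda^{(k)}$. Then $g\cP_\alpha=\cP_{g\alpha}$. The stabiliser of a path is trivial, since it fixes the first vertex. The stabiliser of a cycle is $G\cap\langle q\rangle$.

For $q\neq1$, let $X_1=S$ and $X_{a+1}=q^{-1}T_aX_aT_a$ be the Jucys--Murphy elements. The algebra $\cH_\alpha$ is the direct factor of $\cH_n$ on whose modules the joint generalised eigenvalues of $X_1,\dots,X_n$ form the multiset $\alpha$. It is non-zero exactly when $\alpha$ is a block. Let $\zeta$ act on modules by pull-back along $\sigma$. Since $\sigma(X_a)=\zeta X_a$, we have $g\cD_\alpha=\cD_{g\alpha}$. For $q=1$ we agree that $\cD_0$ is a point and that all other $\cD_\alpha$ are empty.

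In all cases $G_\alpha$ acts on $\cX_\alpha$, and $G_x\subseteq G_\alpha$ for every $x\in\cX_\alpha$.

\subsection{Folding}\label{ss:folding}

Let $H\subseteq G$ have order $m$, so that $H$ is the group of all $m$th roots of unity in $F$. The family $(u_k^m)$ has period $r/m$. The \emph{folded parameters} are
\[
\bar q=q^m,\qquad \bar\zeta=\zeta^m,\qquad \bar u=(u_k^m)_{k\in\Z/(r/m)\Z}.
\]
They satisfy $\bar u_{k+d}=\bar\zeta\bar u_k$, and we identify $\langle\bar\zeta\rangle$ with $G/H$. Note that $\bar q=1$ if and only if $q\in H$. The map $i\mapsto i^m$ identifies the folded residue set $\bar I$ with $I/H$, and $\bar\Lambda_{i^m}=\Lambda_i$. For $\alpha\in Q^+$ fixed by $H$, define $\bar\alpha$ by
\[
n^{i^m}(\bar\alpha)=n^i(\alpha).
\]
Any object indexed by $\bar\alpha$ is understood to be formed with the folded parameters.

\begin{lemma}\label{le:fold}
Let $\alpha\in Q^+$ be fixed by $H$.
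\begin{enumerate}[$(a)$]
\item We have $h_{i^m}(\bar\alpha)=h_i(\alpha)$ for all $i\in I$.
\item The components of $\bar\alpha$ correspond to the $H$-orbits of components of $\alpha$. The image $\bar C$ of $C$ is its quotient by its stabiliser $H_C$ in $H$. If $C$ is a path, then $\bar C$ is a path of the same length. If $C$ is a cycle and $q\notin H$, then $\bar C$ is a cycle.
\item There is a bijection $\cP_\alpha^H\to\cP_{\bar\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $i\mapsto i^m$ turns multiplication by $q$ into multiplication by $\bar q$, and the support of $\alpha$ is the full preimage of the support of $\bar\alpha$. This gives $(a)$ and $(b)$.

An $r$-partition $\bl$ is fixed by $H$ exactly when it has period $r/m$. It is then determined by an $(r/m)$-partition $\bar{\bl}$. A node of $\bar{\bl}$ of folded residue $i^m$ corresponds to $m$ nodes of $\bl$, whose residues are the elements of $Hi$. This gives $(c)$.
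\end{proof}

Here are two consequences of Theorem~\ref{th:main}.

\begin{proof}[Proof of Theorem~\ref{th:connected}]
The block $\alpha$ is non-zero, and $G_\alpha\subseteq G\subseteq\langle q\rangle$. By $(ii)$ and $(iv)$, the stabilisers of the elements of $\cX_\alpha$ are all the subgroups of $G_\alpha$, apart from those containing $q$ when $\cX_\alpha=\cD_\alpha$. A subgroup of $G$ contains $q$ only if it equals $G$ and $e=p$.
\end{proof}

\begin{corollary}\label{co:count}
Let $s=\#G_\alpha$. For $m\mid s$, let $N_m=\#\cX_{\bar\alpha}$, where the folding is by the subgroup of order $m$. The number of elements of $\cX_\alpha$ whose orbit has cardinality $p/m$ is
\[
\sum_{m\mid m'\mid s}\mu(m'/m)\,N_{m'},
\]
where $\mu$ is the M\"obius function.
\end{corollary}

\begin{proof}
Apply M\"obius inversion to Theorem~\ref{th:main}$(i)$.
\end{proof}

\begin{example}
Take $d=1$, $p=2$, $e=4$ and $u=(1,-1)$. The block $\alpha=3(\alpha_1+\alpha_{-1})+2(\alpha_q+\alpha_{-q})$ is an example treated in~\cite{Ro1}. It folds to the block of partitions of $5$ with $2$-core $(1)$. That block has five partitions and two simple modules. Hence $\alpha$ contains exactly five stuttering bipartitions and two stuttering simple modules.
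\end{example}

\begin{example}\label{ex:exception}
Take $d=1$, $p=6$, $q=-1$, $u_k=\zeta^k$ and $\alpha=\sum_{i\in G}\alpha_i$. There are three components, each contributing five bipartitions, so $\#\cP_\alpha=125$. The subgroup $\{\pm1\}$ fixes only $((1),\dots,(1))$. Hence no orbit has cardinality $3$, although $\#[\alpha]=1$.
\end{example}

\section{Permutation modules and weight spaces}\label{s:tools}

\subsection{Cyclic groups}

\begin{lemma}\label{le:cyclic}
Let $K$ be a finite cyclic group, and let $X$ and $Y$ be finite $K$-sets.
\begin{enumerate}[$(a)$]
\item We have $X\simeq Y$ if and only if $\#X^H=\#Y^H$ for all subgroups $H$. This holds if and only if $\C X\simeq\C Y$ as $K$-modules.
\item The set $X$ has a free orbit if and only if $\C X$ contains a faithful character of $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\#X^H$ determine the number of orbits of each type, and the trace of $g$ on $\C X$ is $\#X^{\langle g\rangle}$. This proves $(a)$. The module $\C[K/H]$ is the sum of the characters that are trivial on $H$, which proves $(b)$.
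\end{proof}

\subsection{Weight spaces}\label{ss:weights}

Assume that $q\neq1$. Let $\g$ be the complex derived Kac--Moody algebra of the graph $I$, with Chevalley generators $x_i^\pm$. It is a direct sum of algebras of type $A^{(1)}_{e-1}$, or of type $A_\infty$ if $e=\infty$. For $C\subseteq I$, let $\g_C$ be the subalgebra generated by the $x_i^\pm$ with $i\in C$.

Let $V$ be the irreducible module with highest weight $\Lambda$ and highest weight vector $v_\Lambda$. Let $V_\alpha$ be the span of the vectors $x_{i_1}^-\cdots x_{i_n}^-v_\Lambda$ with $\alpha_{i_1}+\dots+\alpha_{i_n}=\alpha$. This is the weight space of weight $\Lambda-\alpha$, and $[x_i^+,x_i^-]$ acts on it by $h_i(\alpha)$. The group $G$ acts on $V$ by
\begin{equation}\label{eq:action}
gv_\Lambda=v_\Lambda,\qquad g\,x_i^\pm g^{-1}=x_{gi}^\pm.
\end{equation}
We use three known results.

\medskip\noindent\textbf{The Fock space} (see~\cite{Ar96,AM}). The space $\bigoplus_\alpha\C\cP_\alpha$ is an integrable $\g$-module, in which $x_i^-$ adds and $x_i^+$ removes a node of residue $i$ in all possible ways. For $\bl\in\cP_\alpha$, the number of addable $i$-nodes minus the number of removable $i$-nodes is $h_i(\alpha)$. The empty $r$-partition generates a copy of $V$.

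\medskip\noindent\textbf{Ariki's theorem} (\cite{Ar96,AM}; see~\cite{DM,KK} for parameters in several $q$-orbits). The sum over $n$ of the complexified Grothendieck groups of projective $\cH_n$-modules is isomorphic to $V$. The operator $x_i^-$ is $i$-induction, and $V_\alpha$ corresponds to $\cH_\alpha$.

\medskip
In both realisations the natural action of $G$ satisfies~\eqref{eq:action}. For the second this follows from $\sigma(X_a)=\zeta X_a$. Taking the indecomposable projective modules as a basis of $V$, we obtain maps
\begin{equation}\label{eq:modules}
\C\cD_\alpha\simeq V_\alpha\subseteq\C\cP_\alpha
\end{equation}
which, taken over all $\alpha$, commute with $G$.

\medskip\noindent\textbf{Twining characters} (the two main theorems of~\cite{FSS}). Let $C$ be a cycle, and let $g\in G\cap\langle q\rangle$ have order $l$. Let $\alpha\neq0$ be supported on $C$ and fixed by $g$. If $l=e$, the trace of $g$ on $V_\alpha$ is $0$. If $l<e$, this trace is the dimension of the corresponding weight space for the algebra of type $A^{(1)}_{e/l-1}$ attached to the cycle $C/\langle g\rangle$, whose vertices keep the labels $\Lambda_i$ and $n^i(\alpha)$.

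\medskip
In the next two lemmas $q=1$ is allowed again.

\begin{lemma}\label{le:dominant}
Every dominant $\beta\in Q^+$ is a block. If $q\neq1$, then $\cD_\beta\neq\emptyset$.
\end{lemma}

\begin{proof}
If $q=1$, every $i\in I$ is one of the $u_k$, and the claim is clear. Let $q\neq1$. By~\cite[Proposition~11.2]{Kac}, a dominant weight $\Lambda-\beta$ occurs in $V$ provided that every component $C$ of $\beta$ contains a vertex $i$ with $\Lambda_i>0$. A cycle contains such a vertex by the definition of $I$. If $C$ is a path with ends $j$ and $j'$, then
\[
0\leq\sum_{i\in C}h_i(\beta)=\sum_{i\in C}\Lambda_i-n^j(\beta)-n^{j'}(\beta),
\]
so $C$ contains one too. Now apply~\eqref{eq:modules}.
\end{proof}

\begin{lemma}\label{le:product}
For $\alpha\in Q^+$, we have $\cX_\alpha\simeq\prod_C\cX_{\alpha_C}$ as $G_\alpha$-sets. Here $C$ runs over the components of $\alpha$, and $g$ maps the factor $\cX_{\alpha_C}$ to the factor $\cX_{\alpha_{gC}}$.
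\end{lemma}

\begin{proof}
The residues of a non-empty $\lambda^{(k)}$ form a connected set containing $u_k$. So an element of $\cP_\alpha$ splits according to the component in which $u_k$ lies. This proves the claim for $\cP_\alpha$.

For $\cD_\alpha$ we may assume that $q\neq1$. The algebras $\g_C$ commute with one another. The module that they generate from $v_\Lambda$ is integrable of highest weight, so it is the tensor product of the irreducible modules $U(\g_C)v_\Lambda$. This gives an isomorphism of $G_\alpha$-modules $\bigotimes_CV_{\alpha_C}\simeq V_\alpha$. We conclude by~\eqref{eq:modules} and Lemma~\ref{le:cyclic}$(a)$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

We first count fixed points. We then reduce to dominant blocks, where the existence of fixed points is immediate. Finally we construct free orbits and apply this construction to the folded block.

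\subsection{Counting fixed points}

\begin{proposition}\label{pr:fixed}
If $\alpha\in Q^+$ and $H\subseteq G_\alpha$, then $\cX_\alpha^H\simeq\cX_{\bar\alpha}$ as $G_\alpha/H$-sets.
\end{proposition}

\begin{proof}
We first show that the two sets have the same cardinality. For $\cP_\alpha$ this is Lemma~\ref{le:fold}$(c)$. For $\cD_\alpha$ we may assume that $q\neq1$. By Lemmas~\ref{le:fold}$(b)$ and~\ref{le:product},
\begin{equation}\label{eq:fixedproduct}
\#\cD_\alpha^H=\prod_C\#\cD_{\alpha_C}^{H_C},\qquad \#\cD_{\bar\alpha}=\prod_C\#\cD_{\bar\alpha_{\bar C}},
\end{equation}
where $C$ runs over representatives of the $H$-orbits of components of $\alpha$.

Suppose that $H_C$ is trivial. Then $C$ and $\bar C$ are isomorphic as labelled graphs, so the two factors are dimensions of isomorphic weight spaces. Otherwise $C$ is a cycle. By~\eqref{eq:modules}, the first factor is then the trace of a generator of $H_C$ on $V_{\alpha_C}$. The twining character formula says that it equals the second factor; both vanish when $q\in H$.

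Now let $H\subseteq H'\subseteq G_\alpha$. Folding by $H$ and then by $H'/H$ is the same as folding by $H'$. By the first part, $H'/H$ therefore has as many fixed points on $\cX_\alpha^H$ as on $\cX_{\bar\alpha}$. Lemma~\ref{le:cyclic}$(a)$ finishes the proof.
\end{proof}

\subsection{Reduction to dominant blocks}

\begin{lemma}\label{le:reduce}
Let $\alpha$ be a block and let $K\subseteq G_\alpha$. There is a dominant block $\beta$, fixed by $K$, such that $\cP_\alpha\simeq\cP_\beta$ and $\cD_\alpha\simeq\cD_\beta$ as $K$-sets.
\end{lemma}

\begin{proof}
If $q\in K$, then $n^{qi}(\alpha)=n^i(\alpha)$ for all $i$. Hence $h_i(\alpha)=\Lambda_i\geq0$, and we take $\beta=\alpha$.

Assume that $q\notin K$, and that $h_i(\alpha)<0$ for some $i$. No two vertices of the orbit $Ki$ are adjacent, so the corresponding copies of $\mathfrak{sl}_2$ commute. The operator
\[
\prod_{j\in Ki}\exp(x_j^-)\exp(-x_j^+)\exp(x_j^-)
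\]
on the Fock space therefore commutes with $K$. It lifts the product of the simple reflections indexed by $Ki$. Hence it maps $\C\cP_\alpha$ onto $\C\cP_{\alpha'}$ and $V_\alpha$ onto $V_{\alpha'}$, where
\begin{equation}\label{eq:step}
\alpha'=\alpha+h_i(\alpha)\sum_{j\in Ki}\alpha_j.
\end{equation}
So $\alpha'$ is a block fixed by $K$, and $\cX_\alpha\simeq\cX_{\alpha'}$ by Lemma~\ref{le:cyclic}$(a)$. As $\alpha'$ has fewer nodes than $\alpha$, we conclude by induction.
\end{proof}

\subsection{Free orbits}

The next lemma is the key step. Its proof is an equivariant form of the standard Heisenberg argument showing that weight multiplicities increase along the null root; compare~\cite[Chapters~11 and~12]{Kac}.

\begin{lemma}\label{le:cycle}
Let $\beta$ be dominant, and suppose that its support is a cycle $C$. Then $\#\cX_\beta\geq e-1$, and every subgroup $L\subseteq G_\beta$ has a free orbit on $\cX_\beta$.
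\end{lemma}

\begin{proof}
Note that $L\subseteq\langle q\rangle$. Put $\delta=\sum_{i\in C}\alpha_i$. Then $\beta-\delta$ lies in $Q^+$, is dominant, and is fixed by $L$. By Lemma~\ref{le:dominant} and~\eqref{eq:modules}, the space $V_{\beta-\delta}$ is a non-zero permutation module for $L$. So it contains a non-zero $L$-fixed vector $v$.

Let $\mathfrak a$ be the root space of $\g_C$ for the root $-\delta$. Label $C$ by $\Z/e\Z$. Modulo its centre, $\g_C$ is realised in $\mathfrak{sl}_e(\C[z^{\pm1}])$ by
\[
x_j^-=zE_{j+1,j},\qquad x_j^+=z^{-1}E_{j,j+1}.
\]
In this realisation $\mathfrak a$ is $z^e$ times the space of traceless diagonal matrices, and rotation of $C$ acts by conjugation with a cyclic permutation matrix. Hence $\mathfrak a$ is the sum of the $e-1$ non-trivial characters of $\langle q\rangle$. One of these is faithful, so $\mathfrak a$ contains a faithful character of $L$.

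We claim that every non-zero $x\in\mathfrak a$ acts injectively on $V$. Choose $y$ in the root space of $\delta$ such that $[y,x]$ is the canonical central element of $\g_C$. This element acts on $V$ by $\ell=\sum_{i\in C}\Lambda_i>0$. Suppose that $xv'=0$ with $v'\neq0$, and let $k$ be maximal with $y^kv'\neq0$. Then
\[
0=y^{k+1}xv'=xy^{k+1}v'+(k+1)\ell\,y^kv'=(k+1)\ell\,y^kv',
\]
which is absurd. This proves the claim.

Thus $x\mapsto xv$ embeds the $L$-module $\mathfrak a$ in $V_\beta$. By~\eqref{eq:modules} it embeds in both $\C\cD_\beta$ and $\C\cP_\beta$. The result now follows from Lemma~\ref{le:cyclic}$(b)$.
\end{proof}

\begin{proposition}\label{pr:free}
Let $q$ be arbitrary, possibly equal to $1$. If $\#\cX_\alpha\geq2$, then every subgroup $K\subseteq G_\alpha$ has a free orbit on $\cX_\alpha$.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:reduce} we may assume that $\alpha$ is dominant. Then each $\alpha_C$ is dominant too. Identify $\cX_\alpha$ with $\prod_C\cX_{\alpha_C}$, and choose a component $C$ with $\#\cX_{\alpha_C}\geq2$.

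Let $K_C$ be the stabiliser of $C$ in $K$. There is an element $y\in\cX_{\alpha_C}$ with trivial stabiliser in $K_C$. This is clear if $C$ is a path, since $K_C$ is then trivial, and it is Lemma~\ref{le:cycle} if $C$ is a cycle. Choose $y'\neq y$ in $\cX_{\alpha_C}$.

Let $K'$ be the subgroup of $K$ formed by the elements of order prime to $\#K_C$. The components $gC$, for $g\in K'$, are distinct. So there is $x\in\cX_\alpha$ with
\[
x_C=y,\qquad x_{gC}=gy'\quad\text{for all }g\in K'\setminus\{1\}.
\]
If $g\in K_C\setminus\{1\}$, then $(gx)_C=gy\neq x_C$. If $g\in K'\setminus\{1\}$, then $(gx)_{gC}=gy\neq x_{gC}$. Since $K$ is cyclic, each of its elements of prime order lies in $K_C$ or in $K'$. Hence the stabiliser of $x$ is trivial.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part $(i)$ is Proposition~\ref{pr:fixed}. Put $K=G_\alpha$, and let $\beta$ be given by Lemma~\ref{le:reduce}. Then
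\[
\cX_\alpha^H\simeq\cX_\beta^H\simeq\cX_{\bar\beta},
\]
and $\bar\beta$ is dominant by Lemma~\ref{le:fold}$(a)$.

$(ii)$ By Lemma~\ref{le:dominant}, the set $\cP_{\bar\beta}$ is non-empty, and so is $\cD_{\bar\beta}$ if $q\notin H$. If $q\in H$, then $\cD_\alpha^H=\emptyset$ by $(i)$, because $\bar\alpha\neq0$.

$(iii)$ Suppose that $\#\cX_\alpha^H\geq2$. Apply Proposition~\ref{pr:free} to $\cX_{\bar\alpha}$ and the group $K/H$. By $(i)$, we obtain an element of $\cX_\alpha$ whose stabiliser is exactly $H$. If instead $\cX_\alpha^H$ is a single point, this point is fixed by $K$, because $K$ is abelian. Its stabiliser is then $H$ if and only if $H=K$.

$(iv)$ By $(iii)$ we may assume that $H\neq K$, and we must prove that $\#\cX_{\bar\beta}\geq2$. If no component of $\beta$ is a cycle, then $H$ permutes the components freely. Lemma~\ref{le:product} then gives $\#\cX_\beta=(\#\cX_\beta^H)^m$, and we are done.

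Suppose that $\beta$ has a cycle $C$. Either hypothesis implies that $q\notin H$, so $\bar C$ is a cycle of $\bar\beta$. As $\cX_{\bar\beta}$ is non-empty, it suffices to show that its factor indexed by $\bar C$ has at least two elements. We apply Lemma~\ref{le:cycle} to this factor. If $q^{2m}\neq1$, then $\bar C$ has at least three vertices, so the factor has at least two elements. If $K\subseteq\langle q\rangle$, then the non-trivial group $K/H$ stabilises $\bar C$ and has a free orbit on the factor.
\end{proof}

\subsection{Blocks with one element}\label{ss:singletons}

To apply Theorem~\ref{th:main}$(iii)$ one must know when $\#\cX_\alpha^H=1$. Repeating the step~\eqref{eq:step} produces the dominant block $\beta$. By Lemma~\ref{le:product}, we have $\#\cX_\alpha^H=1$ exactly when every component of $\bar\beta$ appears in the following list, read with the folded parameters.

\begin{proposition}\label{pr:single}
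Let $\beta\neq0$ be dominant, with connected support $C$.
\begin{enumerate}[$(a)$]
\item We have $\#\cP_\beta=1$ if and only if $q=1$ and $\beta=\alpha_i$ with $\Lambda_i=1$.
\item Let $q\neq1$. We have $\#\cD_\beta=1$ if and only if one of the following holds:
\begin{itemize}
\item $C$ is a path, and $\Lambda$ vanishes on $C$ except at one of its ends;
\item $e=2$ and $\beta=\alpha_i+\alpha_{-i}$ with $\Lambda_i\Lambda_{-i}=0$.
\end{itemize}
\end{enumerate}
\end{proposition}

\begin{proof}
$(a)$ If $q=1$ and $\beta=b\alpha_i$, then $\cP_\beta$ is the set of $\Lambda_i$-partitions of $b$, and the claim is clear. Let $q\neq1$. Any $\bl\in\cP_\beta$ has a removable node, of residue $i$ say. Since $h_i(\beta)\geq0$, it also has an addable $i$-node. These two nodes are not adjacent. Removing the first and adding the second gives another element of $\cP_\beta$.

$(b)$ Berenstein and Zelevinsky~\cite{BZ} proved the following in finite type $A$. If a dominant weight differs from the highest weight by a sum involving every simple root, then it has multiplicity one exactly when the highest weight is a multiple of the first or of the last fundamental weight. This settles the case of a path.

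If $C$ is a cycle, Lemma~\ref{le:cycle} reduces us to $e=2$. Label $C$ by $\{0,1\}$, so that $\beta=b_0\alpha_0+b_1\alpha_1$ with $b_0\geq b_1\geq1$. Non-zero elements of $\mathfrak a$ act injectively on $V$, and $x_0^-$ is injective on $V_\gamma$ whenever $h_0(\gamma)>0$. Hence $\dim V_\beta\geq\dim V_\gamma$ for $\gamma=\delta$, for $\gamma=\delta+\alpha_0$ if $b_0>b_1$, and for $\gamma=2\delta$ if $b_1\geq2$. Write $[j_1\cdots j_k]$ for $x^-_{j_k}\cdots x^-_{j_1}v_\Lambda$, and consider these pairs of vectors:
\begin{itemize}
\item $[01]$ and $[10]$, if $\Lambda_0\Lambda_1>0$;
\item $[010]$ and $[001]$, if $b_0>b_1$, in which case $\Lambda_0\geq2$ by dominance;
\item $[0101]$ and $[0110]$, if $b_0=b_1\geq2$, in which case we may assume $\Lambda_0>0$ by symmetry.
\end{itemize}
In each pair both vectors are non-zero in the Fock space. Only the first involves an $r$-partition made of a single row starting with residue $0$. So the two are independent, and $\dim V_\beta\geq2$. The remaining case is $\beta=\delta$ with $\Lambda_0\Lambda_1=0$. There one of $[01]$ and $[10]$ vanishes, and $\dim V_\beta=1$.
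\end{proof}

\section{Applications}\label{s:appl}

We return to $q\neq1$ and assume $n\geq1$. For a block $\alpha$, let $\cH_{p,[\alpha]}$ be the algebra of $\sigma$-fixed points in $\bigoplus_{\beta\in[\alpha]}\cH_\beta$. It is a direct factor of $\cH_{p,n}$. Projection onto $\cH_\alpha$ identifies it with the fixed point algebra $\cH_\alpha^{G_\alpha}$.

\subsection{Restriction of simple modules}

In this subsection and the next, $F$ is algebraically closed. A simple $\cH_n$-module $D$ restricts to a direct sum of $\#G_D$ pairwise non-isomorphic simple $\cH_{p,n}$-modules. Every simple $\cH_{p,n}$-module arises in this way from a unique orbit $[D]$. See~\cite{GJ} and~\cite[Lemma~2.4]{Hu}.

\begin{corollary}
Let $\alpha$ be a block and let $s=\#G_\alpha$.
\begin{enumerate}[$(a)$]
\item The greatest length of the restriction to $\cH_{p,n}$ of a simple $\cH_\alpha$-module is the largest divisor $m$ of $s$ such that $q^m\neq1$.
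\item The number of simple $\cH_{p,[\alpha]}$-modules is $\frac1s\sum_{m\mid s}J_2(m)N_m$. Here $N_m$ is as in Corollary~\ref{co:count} for $\cX=\cD$, and $J_2$ is Jordan's totient function, defined by $\sum_{m\mid l}J_2(m)=l^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part $(a)$ follows from Theorem~\ref{th:main}$(ii)$. The number in $(b)$ is $\frac1s\sum_{D\in\cD_\alpha}(\#G_D)^2$. Expand $(\#G_D)^2$ using $J_2$ and apply Theorem~\ref{th:main}$(i)$.
\end{proof}

\subsection{Cellularity for the usual anti-involution}

We need only one property of a cellular algebra over a field: each simple module is isomorphic to its dual, formed with the anti-involution of the cell datum~\cite{GL}.

Let $*$ be an anti-involution of $\cH_n$ that commutes with $\sigma$ and comes from a cell datum of $\cH_n$. Examples are the anti-involution fixing $S$ and the $T_a$, and the one fixing the Khovanov--Lauda generators, which is used in~\cite{Ro1}.

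\begin{proposition}\label{pr:star}
If $G_\alpha$ has a subgroup of order at least $3$ that does not contain $q$, then $\cH_{p,[\alpha]}$ has no cell datum with anti-involution $*$.
\end{proposition}

\begin{proof}
By Theorem~\ref{th:main}$(ii)$ there is $D\in\cD_\alpha$ with $l=\#G_D\geq3$. Choose a linear map $\phi\colon D\to D$ with $\phi^l=1$ and $\phi(hx)=\sigma^{p/l}(h)\phi(x)$ for all $h\in\cH_n$. The eigenspaces $D_\omega$ of $\phi$, for $\omega^l=1$, are $\cH_{p,n}$-submodules, and $S$ permutes them cyclically. They are therefore the $l$ non-isomorphic simple summands of the restriction of $D$.

The module $D$ carries a non-degenerate $*$-invariant bilinear form, unique up to a scalar. Since $\sigma$ commutes with $*$, we have $\langle\phi x,\phi y\rangle=c\langle x,y\rangle$ for some scalar $c$. Hence the dual of $D_\omega$ is $D_{c/\omega}$, and at most two of the $D_\omega$ are self-dual.
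\end{proof}

Such a permutation of simple modules by duality is what skew cellularity allows~\cite{HMR}. Theorem~\ref{th:main} tells us in which blocks it really occurs. When $\zeta$ is a power of $q$, the hypothesis holds whenever $p/\#[\alpha]\geq3$, unless $\#[\alpha]=1$ and $e=p$ is a prime or $4$.

\subsection{Cellularity for an arbitrary anti-involution}

We now prove Theorem~\ref{th:cell}, over any field $F$. Say that a finite-dimensional algebra $B$ is \emph{self-dual} if its category of finitely generated projective modules has a contravariant $F$-linear self-equivalence that fixes every object up to isomorphism. This property is Morita invariant and passes to direct factors.

A cellular algebra is self-dual. Indeed, the functor $\operatorname{Hom}_B(-,B)$, twisted by the anti-involution, sends the projective cover of a simple module to the projective cover of its dual.

\begin{lemma}\label{le:selfdual}
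Let $B$ be self-dual, with radical $J$, and let $f_1,f_2\in B$ be idempotents. There is a linear bijection $\Phi\colon f_2Bf_1\to f_1Bf_2$ that maps $f_2J^3f_1$ onto $f_1J^3f_2$, and maps $f_2BfBf_1$ onto $f_1BfBf_2$ for every idempotent $f$.
\end{lemma}

\begin{proof}
The two spaces are the spaces of morphisms between $Bf_1$ and $Bf_2$, one for each direction. The self-equivalence exchanges them. It preserves the powers of the radical of the category. It also preserves the span of the morphisms that factor through $Bf$, since it fixes $Bf$ up to isomorphism.
\end{proof}

\subsubsection{The block}

Assume the hypotheses of Theorem~\ref{th:cell}, and put $s=\gcd(p,n)\geq3$ and $\eta=n/s\geq2$. Identify the cycle $C=u_0\langle q\rangle$ with $\Z/n\Z$ by $c\mapsto u_0q^c$. Let $\delta=\sum_{c\in C}\alpha_c$ and $A=\cH_\delta$. The group $K=G_\delta=G\cap\langle q\rangle$ has order $s$, and $\Lambda_c>0$ for all $c\in\eta\Z$.

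A \emph{word} is an ordering $\w i=(i_1,\dots,i_n)$ of $\Z/n\Z$. Let $s_a$ exchange the entries in places $a$ and $a+1$. By Brundan and Kleshchev~\cite{BK}, in the form given in~\cite{Ro2}, the algebra $A$ is generated by elements $y_1,\dots,y_n$ and $\psi_1,\dots,\psi_{n-1}$ together with orthogonal idempotents $e(\w i)$ of sum $1$, one for each word. Since the entries of a word are distinct, the defining relations reduce to the following. The $y_b$ commute with each other and with the $e(\w i)$, the $\psi_a$ satisfy the braid relations of the symmetric group, and
\begin{gather*}
\psi_ae(\w i)=e(s_a\w i)\psi_a,\qquad \psi_ay_b=y_{s_a(b)}\psi_a,\qquad y_1^{\Lambda_{i_1}}e(\w i)=0,\\
\psi_a^2e(\w i)=\begin{cases}\pm(y_a-y_{a+1})e(\w i)&\text{if }i_a-i_{a+1}=\pm1,\\ e(\w i)&\text{otherwise.}\end{cases}
\end{gather*}
Moreover, by~\cite{Ro2} the generators can be chosen so that a generator $g$ of $K$ fixes every $y_b$ and $\psi_a$ and sends $e(\w i)$ to $e(g\w i)$. Here $g\w i$ is obtained by adding $\eta$ to each entry of $\w i$.

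Call $\{c,c+1\}$ \emph{edge $c$}. It is \emph{forward} in $\w i$ if $c$ precedes $c+1$, and \emph{backward} otherwise. Let $\rho(\w j,\w i)$ be the number of edges on which $\w i$ and $\w j$ differ. Let $\psi_{\w j,\w i}\in e(\w j)Ae(\w i)$ be the product of the $\psi_a$ along a reduced expression taking $\w i$ to $\w j$, multiplied by $e(\w i)$. Then $e(\w j)Ae(\w i)=\psi_{\w j,\w i}F[y_1,\dots,y_n]$. The algebra $A$ is graded, with $\deg y_b=2$ and $\deg\psi_{\w j,\w i}=\rho(\w j,\w i)$. We have
\begin{equation}\label{eq:compose}
\psi_{\w k,\w j}\psi_{\w j,\w i}=\psi_{\w k,\w i}\qquad\text{if }\rho(\w k,\w j)+\rho(\w j,\w i)=\rho(\w k,\w i).
\end{equation}
Indeed, in that case any pair of entries that is exchanged twice is not an edge, so the factors $\psi_a^2$ that arise in reducing the product are equal to $1$.

Let $B=A\rtimes K$ be the skew group algebra, with $K$ in degree $0$. The idempotent $\epsilon=\frac1s\sum_kg^k$ satisfies $\epsilon B\epsilon\simeq A^K$ and $e(\w i)\epsilon e(\w i)=\frac1se(\w i)$. So $B$ is Morita equivalent to $A^K\simeq\cH_{p,[\delta]}$, and it suffices to prove that $B$ is not self-dual.

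By~\eqref{eq:compose}, $A_0$ is a quotient of a product of matrix algebras. As $s$ is invertible in $F$, the algebra $B_0=A_0\rtimes K$ is semisimple. Hence the radical of $B$ is $J=B_{>0}$.

\subsubsection{A space of morphisms}

Every orientation of the cycle that has both a forward and a backward edge comes from a word. Since $s\geq3$ and $\eta\geq2$, we can therefore choose words as follows:
\begin{itemize}
\item $\w v$, whose forward edges are exactly the multiples of $\eta$;
\item $\w a$, which differs from $\w v$ exactly on edge $0$;
\item $\w b$, which differs from $\w v$ exactly on edge $1$;
\item $\w x_j$, for $j\in\Z/s\Z$, which differs from $\w v$ exactly on edges $0$ and $j\eta+1$.
\end{itemize}
The orientation of $\w v$ is fixed by $K$; it corresponds to a stuttering simple module. The word $g^j\w b$ differs from $\w v$ exactly on edge $j\eta+1$, so $\rho(g^j\w b,\w a)=2$. Put
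\[
c_j=g^{-j}\psi_{g^j\w b,\w a}\in e(\w b)Be(\w a),\qquad c_j'=\psi_{\w a,g^j\w b}\,g^j\in e(\w a)Be(\w b).
\]
These elements have degree $2$, and they lie in $J^2$ by~\eqref{eq:compose}. Also $e(\w b)Be(\w a)=\sum_jc_jF[y_1,\dots,y_n]$. Hence $e(\w b)J^3e(\w a)$ is the part of degree greater than $2$, and the same holds with $\w a$ and $\w b$ exchanged. We obtain
\[
M:=\frac{e(\w b)Be(\w a)}{e(\w b)J^3e(\w a)}=\bigoplus_jFc_j,\qquad M':=\frac{e(\w a)Be(\w b)}{e(\w a)J^3e(\w b)}=\bigoplus_jFc_j'.
\]
The sums are direct because their terms involve different elements of $K$. Some terms may be zero.

\begin{lemma}\label{le:nonzero}
We have $c_j\neq0$ for $j\neq0$.
\end{lemma}

\begin{proof}
Let $E=\{0,j\eta+1\}$. Let $N$ be the vector space whose basis is the set of words that agree with $\w v$ on all edges outside $E$. Let the $e(\w i)$ act as the coordinate projections and the $y_b$ as zero. Let $\psi_a$ send $\w i$ to $s_a\w i$ if $\{i_a,i_{a+1}\}$ is not an edge, or if it is an edge of $E$ that is backward in $\w i$. In all other cases let $\psi_a$ send $\w i$ to $0$.

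The relations for $\psi_a^2$ hold, since no edge can be reversed twice. The product along a reduced expression acts non-trivially on $\w i$ exactly when each edge that it reverses lies in $E$ and is backward in $\w i$. This condition does not depend on the expression, so the braid relations hold.

It remains to check the cyclotomic relation. If $c$ is the first entry of a basis word, then edge $c$ is forward and edge $c-1$ is backward. So $c\in\eta\Z$ or $c=j\eta+1$. The second case is impossible, because edge $j\eta$ is forward when $j\neq0$. Thus $\Lambda_c>0$, and the relation holds.

Hence $N$ is an $A$-module. Both edges of $E$ are backward in $\w a$ and forward in $g^j\w b$. So $\psi_{g^j\w b,\w a}$ sends $\w a$ to $g^j\w b$, and it is non-zero.
\end{proof}

Put $t=\psi_{\w v,g\w v}\,g$. By~\eqref{eq:compose}, we have $t^k=\psi_{\w v,g^k\w v}\,g^k$ and $t^s=e(\w v)$. For each $s$th root of unity $\omega\in F$ we get an idempotent
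\[
f_\omega=\frac1s\sum_{k=0}^{s-1}\omega^{-k}t^k,\qquad\text{where }t^0=e(\w v).
\]
For an idempotent $f\in B$, let $M(f)$ be the image of $e(\w b)BfBe(\w a)$ in $M$, and let $M'(f)$ be the image of $e(\w a)BfBe(\w b)$ in $M'$.

\begin{lemma}\label{le:lines}
We have
\[
M(e(\w x_j))=Fc_j,\quad M'(e(\w x_j))=Fc_j',\quad M(f_\omega)=F\sum_j\omega^jc_j,\quad M'(f_\omega)=F\sum_j\omega^{-j}c'_j.
\]
\end{lemma}

\begin{proof}
No $K$-translate of $\w v$ or $\w x_j$ has the same orientation as $\w a$ or $\w b$. So for these idempotents $M(f)=e(\w b)B_1fB_1e(\w a)$, and likewise for $M'(f)$.

We have $\rho(g^k\w x_j,\w a)=1$ only for $k=0$, and $\rho(g^k\w b,\w x_j)=1$ only for $k=j$. Hence $M(e(\w x_j))$ is spanned by $g^{-j}\psi_{g^j\w b,\w x_j}\psi_{\w x_j,\w a}=c_j$. In the same way $M'(e(\w x_j))$ is spanned by $\psi_{\w a,\w x_j}\psi_{\w x_j,g^j\w b}\,g^j=c_j'$.

The space $e(\w v)B_1e(\w a)$ is spanned by the elements $t^k\psi_{\w v,\w a}$, and $e(\w b)B_1e(\w v)$ is spanned by the elements $\psi_{\w b,\w v}t^k$. Since $tf_\omega=f_\omega t=\omega f_\omega$, the space $M(f_\omega)$ is spanned by $\psi_{\w b,\w v}f_\omega\psi_{\w v,\w a}$. Similarly, $M'(f_\omega)$ is spanned by $\psi_{\w a,\w v}f_\omega\psi_{\w v,\w b}$. Finally, \eqref{eq:compose} gives
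\[
\psi_{\w b,\w v}\,t^{-j}\,\psi_{\w v,\w a}=c_j,\qquad \psi_{\w a,\w v}\,t^{j}\,\psi_{\w v,\w b}=c_j'.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cell}]
Suppose that $B$ is self-dual. Lemma~\ref{le:selfdual} gives a linear bijection $\Phi\colon M\to M'$ with $\Phi(M(f))=M'(f)$ for every idempotent $f$. By Lemma~\ref{le:lines}, we have $\Phi(c_j)=\gamma_jc_j'$ for some non-zero scalars $\gamma_j$. Since $s\geq3$, Lemma~\ref{le:nonzero} shows that $c_1'$ and $c_2'$ are non-zero.

Now take $f=f_\omega$. The vector $\sum_j\omega^j\gamma_jc_j'$ must be proportional to $\sum_j\omega^{-j}c_j'$. Comparing the coefficients of $c_1'$ and $c_2'$, we get
\[
\gamma_1\omega^2=\gamma_2\omega^4
\]
for every $s$th root of unity $\omega$. Taking $\omega=1$ gives $\gamma_1=\gamma_2$. Then $\omega^2=1$ for all such $\omega$, which contradicts $s\geq3$. So $B$ is not self-dual, and neither $\cH_{p,[\delta]}$ nor $\cH_{p,n}$ is cellular.
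\end{proof}

\begin{remark}
Cellularity is preserved by specialisation. So for these $(r,p,n)$ the generic Hecke algebra is not cellular over any coefficient ring that admits the above specialisation, and Geck's theorem does not extend to $G(r,p,n)$. We do not classify the cellular blocks of $\cH_{p,n}$, and we leave open whether $\cH_{p,n}$ is always cellular when $n\geq3$ divides $p$.
\end{remark}

\end{document}
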